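\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hn}{{\mathcal H}^{N-1}}
\newcommand{\nt}{\nabla_\Gamma}
\newcommand{\divt}{{\rm div}_\Gamma}
\newcommand{\B}{{\mathbf B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Q}{\delta^2\!F}
\newcommand{\Lip}{{\rm Lip}}

\title[Second order conditions for the Mumford-Shah functional]
{A short proof of the second order minimality conditions for the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

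\begin{document}

\begin{abstract}
The second order minimality conditions of Cagnetti, Mora, and Morini for the Mumford-Shah functional are deduced from a single expansion of the energy, obtained by continuing the unperturbed function across its discontinuity set and completing a square. The expansion yields the formula for the second variation, the necessary condition, and the sufficient condition. Neither boundary regularity in perturbed domains nor spectral theory is used. The sufficient condition is obtained in every dimension and for Lipschitz deformations.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the relation between stability and local minimality for the homogeneous Mumford-Shah functional \cite{MS}
$$
F(u,K)=\int_{U\setminus K}|\nabla u|^2\,dx+\hn(K\cap U).
$$
Here $U$ is a bounded Lipschitz domain in $\R^N$, $N\ge2$, the set $K$ is closed, and $u$ has a square integrable gradient in $U\setminus K$.

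Suppose that $u$ minimizes the Dirichlet integral for the given $K$ and for its own boundary values. Let $\Gamma$ be a smooth portion of $K$, with normal $\nu$, second fundamental form $\B$, and mean curvature $H$, and put $\Sigma:=\Gamma\cap U$. The pair $(u,K)$ is called {\em critical\/} if the function
\begin{equation}\label{f}
f:=|\nt u^-|^2-|\nt u^+|^2+H
\end{equation}
vanishes on $\Sigma$. Cagnetti, Mora, and Morini \cite{CMM} associated with $(u,K)$ the quadratic form
\begin{equation}\label{Q}
\Q[\xi]:=\int_\Sigma\big(|\nt\xi|^2+a\xi^2\big)\,d\hn-2\int_U|\nabla v_\xi|^2\,dx,
\qquad \xi\in H^1_0(\Sigma),
\end{equation}
where
\begin{equation}\label{a}
a:=2\B[\nt u^+,\nt u^+]-2\B[\nt u^-,\nt u^-]-|\B|^2
\end{equation}
and $v_\xi$ is the harmonic function in $U\setminus K$ which vanishes on $\partial U$ and has normal derivatives $\divt(\xi\nt u^\pm)$ on the two sides of $\Sigma$ and zero on the rest of $K$. Their main result has three parts. The form \eqref{Q} gives the second derivative of the energy along smooth deformations of $\Sigma$, up to an explicit term containing the factor $f$ \cite[Theorem~3.6]{CMM}. It is nonnegative at every local minimizer \cite[Theorem~3.15]{CMM}. If it is positive definite at a critical pair and $N\le3$, then the pair is an isolated minimizer among $C^2$-small deformations \cite[Theorem~5.1]{CMM}; for $N>3$ smallness in $C^{2,\alpha}$ is required \cite[Remark~5.7]{CMM}.

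In \cite{CMM} the second variation is found by differentiating the first one, which calls for the smoothness of the perturbed solutions up to the moving surface and for a list of geometric identities. Sufficiency is proved by joining the critical pair to the competitor and showing that the second variation stays positive along the whole path. This rests on an eigenvalue formulation of stability, on a dual minimum problem, and on the semicontinuity of the eigenvalue with respect to the surface. The last point is obtained from uniform elliptic and fractional Sobolev estimates, and is the source of the restriction on $N$. The path method is followed also by Bonacini and Morini \cite{BM} and by Cristoferi \cite{Cri}, who treat, in the plane, curves with free endpoints and triple junctions, respectively. In \cite{BM} it is the first step towards local minimality in $L^1$, a stronger property which we do not address.

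We prove all three statements (Theorems~\ref{th:var}, \ref{th:nec}, and~\ref{th:suf}) by comparing the competitor $v$ directly with $u$. We continue $u$ smoothly from each side of $\Sigma$ up to the deformed surface, and call $\hat u$ the resulting function. Its energy is an explicit integral over $\Sigma$, to which Taylor's formula applies. The difference $z=v-\hat u$ adds the quantity $2\int\nabla\hat u\cdot\nabla z+\int|\nabla z|^2$. We integrate the first term by parts and complete the square, and this produces the nonlocal part of \eqref{Q}. The outcome is Proposition~\ref{prop:exp}. Only the fixed function $u$ is differentiated twice, and only the quadratic form at $(u,K)$ ever appears. For this reason the sufficient condition comes out in every dimension, and for deformations which are small merely in the Lipschitz norm.

Several ingredients are borrowed. The expansion of the area of a Lipschitz graph with a remainder which is small relative to the squared $H^1$-norm is due to Fuglede \cite{Fug}. Dambrine and Lamboley \cite{DL} isolated expansions of this type as a general route from stability to minimality; for energies involving a differential equation they verify them by the path method. Prunier \cite{Pru} uses an explicit competitor to obtain a one-sided quadratic bound for the capacity under Lipschitz perturbations of a ball. Continuing the unperturbed solution across the boundary is a classical device of domain perturbation theory. The reduction of general flows to normal graphs is the idea behind the structure theorem of Novruzi and Pierre \cite{NP}, and the passage from positivity to coercivity is the usual argument for Legendre forms \cite{Hes}. Our contribution is the direct proof of Proposition~\ref{prop:exp} and its use for all three theorems. None of the results of the papers just quoted enters the proofs.

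The paper is arranged as follows. Section~\ref{prel} describes the setting. In Section~\ref{sec:var} we prove the expansion and read off the second variation and the necessary condition. The sufficient condition is deduced in Section~\ref{sec:suf}. Section~\ref{app} contains the proof of an elementary lemma on normal graphs.

\section{Notation and preliminaries}\label{prel}

We begin by recalling the assumptions of \cite{CMM}, together with a few standard facts.
\medskip

\noindent{\bf Partially regular pairs.}
For an open set $A$ we put $L^{1,2}(A):=\{z\in L^2_{loc}(A):\nabla z\in L^2(A;\R^N)\}$. If $A$ is bounded and Lipschitz, this space is $H^1(A)$. Let $\Om\subset\R^N$ be a bounded Lipschitz domain, let $K$ be closed, and let $u\in L^{1,2}(\Om\setminus K)$. The pair $(u,K)$ is {\em partially regular in $\Om$\/} if
\begin{itemize}
\item[(i)] $K\cap\Om$ is the disjoint union of an orientable $C^\infty$ hypersurface $\Gamma_r$ and of a relatively closed $\hn$-negligible set;
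\item[(ii)] $\Om\setminus K$ has a Lipschitz boundary at $\hn$-a.e.\ point of $\partial\Om$, that is, $\hn(\partial\Om\cap\overline{K\cap\Om})=0$;
\item[(iii)] $u$ minimizes the Dirichlet integral among the functions of $L^{1,2}(\Om\setminus K)$ with the same trace on $\partial\Om$.
\end{itemize}
We fix once and for all such a pair, a Lipschitz domain $U\subset\Om$ in which $(u,K)$ is again partially regular and has finite energy, and a relatively open set $\Gamma\subset\subset\Gamma_r$. The functional $F$ is always computed in $U$. We set
$$
\Sigma:=\Gamma\cap U,\qquad K_0:=\overline{K\cap U}.
$$
The surface $\Sigma$ may reach $\partial U$, and no regularity of its boundary is assumed. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on these data (and on the flow, when one is given).
\medskip

\noindent{\bf Normal coordinates.}
Let $\nu$ be a smooth unit normal to $\Gamma_r$. We write $\nt$, $\divt$, and $\Delta_\Gamma$ for the tangential operators, and $A[p,q]:=Ap\cdot q$ for a matrix $A$. Choose a relatively open set $M$ with smooth (possibly empty) boundary such that $\Gamma\subset\subset M\subset\subset\Gamma_r$. For $r>0$ small the tube
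$$
T:=\{x+s\nu(x):\ x\in M,\ |s|<r\}
$$
satisfies $T\subset\subset\Om$ and $K\cap\overline T=\overline M$, and the maps $\Pi(x+s\nu(x)):=x$ and $d(x+s\nu(x)):=s$ are well defined and smooth on $\overline T$. On $M$ we have $\nabla d=\nu$, and we put $\B:=\nabla^2d$ and $H:={\rm trace}\,\B$. The volume element of $T$ is $j\,ds\,d\hn$, with
\begin{equation}\label{j}
j(x,s):=\det(I+s\B(x))=1+Hs+\tfrac12(H^2-|\B|^2)s^2+O(|s|^3).
\end{equation}
If $\varphi:M\to(-r,r)$ is Lipschitz and compactly supported, its graph $M_\varphi:=\{d=\varphi\circ\Pi\}$ divides $T$ into the Lipschitz open sets $T_\varphi^\pm:=\{\pm(d-\varphi\circ\Pi)>0\}$. The differential of $x\mapsto x+\varphi(x)\nu(x)$ maps a tangent vector $\tau$ to $(I+\varphi\B)\tau+(\nt\varphi\cdot\tau)\nu$. Hence the area element and the unit normal of $M_\varphi$ are
\begin{equation}\label{graph}
j(x,\varphi)\sqrt{1+|p|^2}\,d\hn,\qquad \nu_\varphi=\frac{\nu-p}{\sqrt{1+|p|^2}},
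\qquad\text{where }p:=(I+\varphi\B)^{-1}\nt\varphi.
\end{equation}

By (iii) the function $u$ is harmonic in $\Om\setminus K$ with zero Neumann data on $\Gamma_r$, so it is smooth up to $\Gamma_r$ from either side. We fix {\em any\/} functions $u^\pm\in C^\infty(\overline T)$ which agree with $u$ in $T_0^\pm$. Then $|\Delta u^\pm|\le C|d|$ in $T$, while on $M$ we have $\nabla u^\pm=\nt u^\pm$ and
\begin{equation}\label{id}
\nabla^2u^\pm[\nu,\nu]=-\Delta_\Gamma u^\pm,\qquad
\partial_\nu|\nabla u^\pm|^2=-2\B[\nt u^\pm,\nt u^\pm].
\end{equation}
The first identity is the equation $\Delta u^\pm=0$. The second follows by differentiating $\nabla u^\pm\cdot\nu=0$ in the tangent direction $\nabla u^\pm$.
\medskip

\noindent{\bf Function spaces.}
Let $V$ be the space of all $z\in L^{1,2}(U\setminus K)$ with zero trace on $\partial U$. After extension by zero, these are the elements of $L^{1,2}(\R^N\setminus K_0)$ which vanish a.e.\ outside $U$. Condition (iii) in $U$ reads
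\begin{equation}\label{EL}
\int_U\nabla u\cdot\nabla z\,dx=0\qquad\text{for every }z\in V.
\end{equation}
We identify elements of $V$ having the same gradient. To select a representative, we require zero mean on a fixed small ball in each component of $\R^N\setminus K_0$ contained in $U$; every other component contains a ball on which all elements of $V$ vanish. By the Poincar\'e inequality, $V$ is a Hilbert space with the norm $\|z\|_V:=\|\nabla z\|_{L^2(U)}$. Since $T\setminus M$ has finitely many components, all Lipschitz, we also have
\begin{equation}\label{trace}
\|z\|_{L^2(T)}+\|z^+\|_{L^2(\Sigma)}+\|z^-\|_{L^2(\Sigma)}\le C\|z\|_V,
\end{equation}
where $z^\pm$ are the traces from $T_0^\pm$, and the maps $z\mapsto z^\pm$ are compact from $V$ to $L^2(\Sigma)$.

As usual $H^1_0(\Sigma)$ is the closure of $C_c^\infty(\Sigma)$ in the norm $\|\cdot\|_{H^1}$ of $H^1(\Sigma)$. For $\xi\in H^1_0(\Sigma)$ and $z\in V$ let
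$$
b(\xi,z):=\int_\Sigma\big(z^+\divt(\xi\nt u^+)-z^-\divt(\xi\nt u^-)\big)\,d\hn.
$$
This bounded bilinear form vanishes when $z$ is locally constant, so it does not depend on the representative. The function $v_\xi\in V$ in \eqref{Q} is defined by
\begin{equation}\label{vxi}
\int_U\nabla v_\xi\cdot\nabla z\,dx+b(\xi,z)=0\qquad\text{for every }z\in V.
\end{equation}
The linear map $\xi\mapsto v_\xi$ is {\em compact\/} from $H^1_0(\Sigma)$ to $V$, because it factors through the adjoints of the trace maps. In particular $\Q$ is continuous on $H^1_0(\Sigma)$. In \cite{CMM} the last term of \eqref{Q} is written as $2\int_\Sigma(v_\xi^+\partial_\nu v_\xi^+-v_\xi^-\partial_\nu v_\xi^-)\,d\hn=2b(\xi,v_\xi)$, which is the same by \eqref{vxi}.

\section{The second variation}\label{sec:var}

In this section we expand the energy around $(u,K)$, which is not assumed to be critical. We use the notation $\|g\|_{\Lip}:=\sup|g|+\Lip(g)$.

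\begin{definition}\label{def:D}
For $0<\e<1$ we denote by $\D_\e$ the class of all homeomorphisms $\Phi$ of $\overline U$ onto itself such that $\Phi=I$ on $K_0\setminus\Sigma$ and $\|\Phi-I\|_{\Lip}\le\e$. We put $K_\Phi:=\Phi(K\cap U)$. A {\em competitor for $\Phi$\/} is a function $v\in L^{1,2}(U\setminus K_\Phi)$ with $v=u$ $\hn$-a.e.\ on $\partial U$.
\end{definition}

Such maps are bi-Lipschitz and preserve $U$ and $\partial U$. They turn $\Sigma$ into a normal graph, as stated in the next lemma, whose routine proof is given in Section~\ref{app}.

\begin{lemma}\label{lem:graph}
If $\e$ is small enough, the following properties hold for every $\Phi\in\D_\e$.
\begin{itemize}
\item[(a)] The map $h:=\Pi\circ\Phi|_\Sigma$ is a bijection of $\Sigma$ onto itself, with $\|h-I\|_{\Lip}\le C\e$. The functions
$$
\psi:=d\circ\Phi|_\Sigma,\qquad\varphi:=\psi\circ h^{-1}
$$
belong to $H^1_0(\Sigma)$. Extended by zero to $M$, they satisfy $\|\psi\|_{\Lip}+\|\varphi\|_{\Lip}\le C\e$, and $M_\varphi=\Phi(\Sigma)\cup(M\setminus\Sigma)$.
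\item[(b)] Near each point of $\Sigma$ the map $\Phi$ sends $T_0^\pm$ into $T_\varphi^\pm$.
\item[(c)] The layer $L:=(T_0^+\cap T_\varphi^-)\cup(T_0^-\cap T_\varphi^+)$ between $M$ and $M_\varphi$ satisfies $\overline L\subset U\cup K_0$.
\end{itemize}
\end{lemma}

Given $\Phi$ as in the lemma, we define
$$
\hat u:=u^\pm\ \text{ in }T_\varphi^\pm,\qquad \hat u:=u\ \text{ outside }T.
$$
This function differs from $u$ only in $L$, so by (c) it is a competitor for $\Phi$. Consequently, as $v$ runs through all competitors, the function
$$
w:=(v-\hat u)\circ\Phi
$$
runs through $V$. All the results of the paper follow from the next proposition.

\begin{proposition}\label{prop:exp}
If $\e$ is small enough, then for every $\Phi\in\D_\e$ and every competitor $v$
\begin{equation}\label{exp}
F(v,K_\Phi)-F(u,K)=\int_\Sigma f\,\big(\varphi+\tfrac12H\varphi^2\big)\,d\hn
+\tfrac12\Q[\psi]+\|w-v_\psi\|_V^2+R,
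\end{equation}
where $|R|\le C\sqrt\e\,\big(\|\psi\|_{H^1}^2+\|w-v_\psi\|_V^2\big)$.
\end{proposition}

\begin{proof}
Adding a locally constant function to $v$, we may suppose that $w$ is the representative for which \eqref{trace} holds. Let $z:=v-\hat u$, extended by zero outside $U$. Then
\begin{equation}\label{split}
F(v,K_\Phi)=F(\hat u,K_\Phi)+2\int_U\nabla\hat u\cdot\nabla z\,dx+\int_U|\nabla z|^2\,dx.
\end{equation}
We write $\simeq$ for equality up to an error bounded by $C\sqrt\e\,(\|\psi\|_{H^1}^2+\|w\|_V^2)$. Since $\|v_\psi\|_V\le C\|\psi\|_{H^1}$, such errors can be included in $R$.

We shall change variables by means of $h$, $\Phi|_\Sigma$, and $\Phi$. Their Jacobians are $1+O(\e)$, composition with them changes a fixed smooth function by $O(\e)$, and by the chain rule
\begin{equation}\label{cv}
\varphi\circ h=\psi,\qquad |(\nt\varphi)\circ h-\nt\psi|\le C\e|\nt\psi|\quad\text{a.e.\ on }\Sigma.
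\end{equation}
In particular $\|\varphi\|_{H^1}\le C\|\psi\|_{H^1}$. We now examine the three terms of \eqref{split} in turn.
\medskip

\noindent{\it Step 1. The energy of $\hat u$.}
Let $q:=|\nabla u^-|^2-|\nabla u^+|^2$ in $T$. By \eqref{graph} and by the definition of $\hat u$,
$$
F(\hat u,K_\Phi)-F(u,K)=\int_\Sigma\Big(j(x,\varphi)\sqrt{1+|p|^2}-1+\int_0^{\varphi}q(x+s\nu)\,j(x,s)\,ds\Big)\,d\hn.
$$
By \eqref{j} and Taylor's formula the integrand equals
$$
H\varphi+\tfrac12(H^2-|\B|^2)\varphi^2+\tfrac12|\nt\varphi|^2
+q\varphi+\tfrac12(\partial_\nu q+Hq)\varphi^2+O(\e)\big(\varphi^2+|\nt\varphi|^2\big).
$$
On $\Sigma$ we have $q+H=f$ by \eqref{f}, and $\partial_\nu q-|\B|^2=a$ by \eqref{id} and \eqref{a}. Using \eqref{cv} in the terms which do not contain $f$, we obtain
\begin{equation}\label{s1}
F(\hat u,K_\Phi)-F(u,K)\simeq\int_\Sigma f\,\big(\varphi+\tfrac12H\varphi^2\big)\,d\hn
+\frac12\int_\Sigma\big(|\nt\psi|^2+a\psi^2\big)\,d\hn.
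\end{equation}

\noindent{\it Step 2. The mixed term.}
Fix $\chi\in C_c^\infty(T)$ equal to $1$ in a neighbourhood of $\overline\Sigma$. For $\e$ small this neighbourhood contains $\overline L\cup\Phi(\overline\Sigma)$. As $z\in L^{1,2}(\R^N\setminus\Phi(K_0))$, we have $z\in H^1(T_\varphi^\pm)$ and $(1-\chi)z\in V$. Moreover $\hat u=u$ on the support of $1-\chi$. Hence, by \eqref{EL}, we may replace $z$ by $\chi z$ in the mixed term, and Green's formula in $T_\varphi^+$ and $T_\varphi^-$ gives
\begin{equation}\label{green}
\int_U\nabla\hat u\cdot\nabla z\,dx=-\int_Lz\,\Delta\hat u\,dx
-\int_{\Phi(\Sigma)}\big(z^+\nabla u^+-z^-\nabla u^-\big)\cdot\nu_\varphi\,d\hn.
\end{equation}
Here $z^\pm$ are the traces from $T_\varphi^\pm$, and we have used that $\Delta u^\pm=0$ a.e.\ in $T_\varphi^\pm\setminus L$ and that $\nabla u^\pm\cdot\nu_\varphi=\nabla u^\pm\cdot\nu=0$ a.e.\ on $M\setminus\Sigma$.

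The integral over $L$ is $\simeq0$ by the Cauchy-Schwarz inequality. Indeed, from $|\Delta u^\pm|\le C|d|$ and \eqref{trace} we get
$$
\int_L|\Delta\hat u|^2\,dx\le C\int_\Sigma|\varphi|^3\,d\hn\le C\e\|\psi\|_{H^1}^2,
\qquad \|z\|_{L^2(L)}\le C\|w\|_{L^2(T)}\le C\|w\|_V.
$$
As for the surface integral, \eqref{graph} and the first identity in \eqref{id} yield, for a.e.\ $x\in\Sigma$,
\begin{align*}
\nabla u^\pm(x+\varphi\nu)\cdot\nu_\varphi
&=\varphi\,\nabla^2u^\pm[\nu,\nu]-\nt u^\pm\cdot\nt\varphi+O(\e)\big(|\varphi|+|\nt\varphi|\big)\\
&=-\divt(\varphi\nt u^\pm)+O(\e)\big(|\varphi|+|\nt\varphi|\big).
\end{align*}
We evaluate this at $h(x)$, the point of $\Sigma$ over which $\Phi(x)$ lies, and use \eqref{cv} to find
$$
(\nabla u^\pm\cdot\nu_\varphi)\circ\Phi=-\divt(\psi\nt u^\pm)+O(\e)\big(|\psi|+|\nt\psi|\big)\quad\text{a.e.\ on }\Sigma.
$$
By Lemma~\ref{lem:graph}(b) we have $z^\pm\circ\Phi=w^\pm$. Changing variables in \eqref{green} and recalling \eqref{trace}, we conclude that
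\begin{equation}\label{s2}
\int_U\nabla\hat u\cdot\nabla z\,dx\simeq b(\psi,w).
\end{equation}

\noindent{\it Step 3. Completion of the square.}
Since $w=z\circ\Phi$ and $D\Phi=I+O(\e)$, we have $\int_U|\nabla z|^2\,dx\simeq\|w\|_V^2$. Thus, by \eqref{s2} and \eqref{vxi},
$$
2\int_U\nabla\hat u\cdot\nabla z\,dx+\int_U|\nabla z|^2\,dx\simeq2b(\psi,w)+\|w\|_V^2
=\|w-v_\psi\|_V^2-\|v_\psi\|_V^2.
$$
Adding \eqref{s1} gives \eqref{exp}.
\end{proof}

We first apply the proposition to smooth one-parameter families.

\begin{definition}
An {\em admissible flow\/} is a family $(\Phi_t)$ of diffeomorphisms of $\overline U$, defined for $t$ near $0$ and smooth in $(t,x)$, such that $\Phi_0=I$ and $\Phi_t=I$ outside a fixed compact subset of $U\setminus(K\setminus\Gamma)$. We denote by $u_t$ the competitor for $\Phi_t$ with least Dirichlet integral; its free additive constants, if any, are fixed by the normalization of the corresponding $w_t\in V$. Dots stand for derivatives with respect to $t$ at $t=0$. We put $X:=\dot\Phi$, $Z:=\ddot\Phi$, and $X^\parallel:=X-(X\cdot\nu)\nu$ on $\Sigma$.
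\end{definition}

\begin{theorem}\label{th:var}
Let $(\Phi_t)$ be an admissible flow, let $g(t):=F(u_t,K_{\Phi_t})$, and let $\xi:=X\cdot\nu$ on $\Sigma$. Then $\dot u$ exists at every point of $U\setminus K$ and coincides with the solution $v_\xi\in V$ of \eqref{vxi}. The function $g$ is smooth, $g'(0)=\int_\Sigma f\xi\,d\hn$, and
\begin{equation}\label{var2}
g''(0)=\Q[\xi]+\int_\Sigma f\,\big(Z\cdot\nu-2X^\parallel\cdot\nt\xi+\B[X^\parallel,X^\parallel]+H\xi^2\big)\,d\hn.
\end{equation}
\end{theorem}

\begin{proof}
The function $u_t\circ\Phi_t-u$ minimizes $\int_UA_t[\nabla(u+z),\nabla(u+z)]\,dx$ over $z\in V$, where $A_t:=(\det D\Phi_t)\,D\Phi_t^{-1}D\Phi_t^{-T}$. It therefore solves a coercive linear equation in $V$ whose operator and right-hand side are smooth in $t$. As inversion of operators is smooth, so is the minimum value. The surface term is smooth by the area formula. Hence $g$ is smooth, and it remains to identify its Taylor coefficients.

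We have $\Phi_t\in\D_{C|t|}$. The corresponding $h_t$, $\psi_t$, $\varphi_t$ are smooth in $(t,x)$, the last two are supported in a fixed compact subset of $\Sigma$, and $\psi_0=\varphi_0=0$, $\dot h=X^\parallel$. Differentiating the identity $\varphi_t\circ h_t=\psi_t=d\circ\Phi_t$ once and twice, we get
\begin{equation}\label{dots}
\dot\varphi=\dot\psi=\xi,\qquad\ddot\varphi+2X^\parallel\cdot\nt\xi=Z\cdot\nu+\B[X^\parallel,X^\parallel].
\end{equation}
Let $e_t:=\|w_t-v_{\psi_t}\|_V^2$. We use \eqref{exp} to compare $u_t$ with the competitor for which $w=v_{\psi_t}$. By minimality $e_t\le C\sqrt{|t|}\,(t^2+e_t)$, so that $e_t=o(t^2)$. Therefore \eqref{exp} becomes
$$
g(t)-g(0)=t\int_\Sigma f\xi\,d\hn+\frac{t^2}2\Big(\Q[\xi]+\int_\Sigma f\,(\ddot\varphi+H\xi^2)\,d\hn\Big)+o(t^2),
$$
and the two formulas follow from \eqref{dots}.

Finally, $e_t=o(t^2)$ implies $w_t/t\to v_\xi$ in $V$. In any ball compactly contained in $U\setminus K$ we have $(u_t-u)/t=(w_t/t)\circ\Phi_t^{-1}$ for small $t$. These functions converge to $v_\xi$ in $L^2$ of the ball and, being harmonic, also pointwise.
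\end{proof}

\begin{definition}\label{def:min}
Let $1\le k\le\infty$. The pair $(u,K)$ is a {\em $C^k$-local minimizer in $U$ with respect to $\Gamma$\/} if $F(u,K)\le F(v,K_\Phi)$ whenever $\Phi$ is a $C^k$-diffeomorphism of $\overline U$, sufficiently close to $I$ in $C^k$ and equal to $I$ on $K_0\setminus\Sigma$, and $v$ is a competitor for $\Phi$. It is {\em isolated\/} if the inequality is strict when $\Phi(\Sigma)\ne\Sigma$.
\end{definition}

\begin{remark}
In \cite[Definition~3.14]{CMM} the constraint is written as $\Phi=I$ on $(K\cap U)\setminus\Gamma$. If $\Gamma\subset\subset U$, this is the same as ours by continuity. If $\Sigma$ reaches $\partial U$, we have made explicit that the points of $\overline\Sigma\cap\partial U$ stay fixed too. This is understood in \cite{CMM}, where it is needed for the passage to a larger domain in Remark~5.2, and without it the sufficient condition would be false. Indeed, if $u=0$ and $K\cap U=\Sigma$ is a diameter of a disc $U$, then $f=0$ and $\Q[\xi]=\int_\Sigma|\nt\xi|^2\,d{\mathcal H}^1$, yet rotations preserve the energy.
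\end{remark}

The necessary condition is now immediate.

\begin{theorem}\label{th:nec}
If $(u,K)$ is a $C^\infty$-local minimizer in $U$ with respect to $\Gamma$, then $f=0$ on $\Sigma$ and $\Q[\xi]\ge0$ for every $\xi\in H^1_0(\Sigma)$.
\end{theorem}

\begin{proof}
Given $\xi\in C_c^\infty(\Sigma)$, extend $\xi\nu$ to a smooth field $X$ with compact support in $U\setminus(K\setminus\Gamma)$, and apply Theorem~\ref{th:var} to $\Phi_t=I+tX$. By minimality $g'(0)=0$ and $g''(0)\ge0$. As $\xi$ is arbitrary, the first relation gives $f=0$, and then the second gives $\Q[\xi]\ge0$. The inequality extends to $H^1_0(\Sigma)$ by continuity.
\end{proof}

\section{The sufficient minimality condition}\label{sec:suf}

At a critical pair the first term on the right-hand side of \eqref{exp} disappears. If $\Q$ is positive definite, the next two terms absorb the remainder, and we obtain the following result.

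\begin{theorem}\label{th:suf}
Let $N\ge2$. Assume that $f=0$ on $\Sigma$ and that $\Q[\xi]>0$ for every $\xi\in H^1_0(\Sigma)\setminus\{0\}$. Then there exist $\e,c>0$ such that
\begin{equation}\label{quant}
F(v,K_\Phi)\ge F(u,K)+c\,\|d\circ\Phi\|_{H^1(\Sigma)}^2
\end{equation}
for every $\Phi\in\D_\e$ and every competitor $v$. In particular, $(u,K)$ is an isolated $C^1$-local minimizer, and a fortiori an isolated $C^2$-local minimizer, in $U$ with respect to $\Gamma$.
\end{theorem}

\begin{proof}
The quadratic form
$$
\kappa(\xi):=\|\xi\|_{H^1}^2-\Q[\xi]=\int_\Sigma(1-a)\xi^2\,d\hn+2\|v_\xi\|_V^2
$$
is sequentially weakly continuous on $H^1_0(\Sigma)$, by Rellich's theorem and the compactness of $\xi\mapsto v_\xi$. So it attains its maximum $m\ge0$ over the closed unit ball at some $\xi_0$. Either $\xi_0=0$ and $m=0$, or $m<\|\xi_0\|_{H^1}^2\le1$ by assumption. In both cases $c:=(1-m)/4$ belongs to $(0,1)$, and by homogeneity $\Q[\xi]\ge4c\|\xi\|_{H^1}^2$ for every $\xi$. Proposition~\ref{prop:exp} now gives
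$$
F(v,K_\Phi)-F(u,K)\ge(2c-C\sqrt\e)\,\|\psi\|_{H^1}^2+(1-C\sqrt\e)\,\|w-v_\psi\|_V^2,
$$
which implies \eqref{quant} as soon as $C\sqrt\e\le c$.

If $\psi=0$, then $\Phi(\Sigma)=h(\Sigma)=\Sigma$. Thus the energy increases strictly whenever $\Phi(\Sigma)\ne\Sigma$. Since $U$ is Lipschitz, we have $\|\Phi-I\|_{\Lip}\le C\|\Phi-I\|_{C^1(\overline U)}$, and the last assertion follows.
\end{proof}

\section{Appendix}\label{app}

It remains to verify the description of $\Phi(\Sigma)$ as a normal graph.

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
(a) Let $\theta:=\Phi-I$ on $\Sigma$ and $\theta:=0$ on $M\setminus\Sigma$. A curve in $M$ joining $\Sigma$ to $M\setminus\Sigma$ meets $\overline\Sigma\setminus\Sigma$, where $\Phi=I$. Hence $\theta$ is $\e$-Lipschitz for the geodesic distance. As $|\theta|\le\e$ and $\overline M$ is smooth and compact, it follows that $\|\theta\|_{\Lip}\le C\e$. The formulas $h=\Pi\circ(I+\theta)$ and $\psi=d\circ(I+\theta)$ extend $h$ by the identity and $\psi$ by zero to $M$, and the smoothness of $\Pi$ and $d$ gives $\|h-I\|_{\Lip}+\|\psi\|_{\Lip}\le C\e$.

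For $\e$ small, then, $h$ is bi-Lipschitz onto its image and maps each component of $M$ into itself. The image is open by invariance of domain, and closed in $M$ because $h=I$ outside a compact set. So $h$ is a bijection of $M$, and $h(\Sigma)=\Sigma$ since $h$ fixes $M\setminus\Sigma$. The bound on $\varphi$ follows, and the identity $\Phi=(I+\varphi\nu)\circ h$ on $\Sigma$ shows that $M_\varphi=\Phi(\Sigma)\cup(M\setminus\Sigma)$. Finally, Lipschitz functions on $M$ which vanish outside $\Sigma$ belong to $H^1_0(\Sigma)$.

(b) Let $\rho:=d-\varphi\circ\Pi$. The function $\rho\circ\Phi-d$ vanishes on $\Sigma$ and is $C\e$-Lipschitz near each point of $\Sigma$. Hence $|\rho\circ\Phi-d|\le C\e|d|$ near such a point, and $\rho\circ\Phi$ has the sign of $d$ there.

(c) We have $\partial L\subset\overline\Sigma\cup\Phi(\Sigma)\subset U\cup K_0\subset\overline U$. Thus each component of $\R^N\setminus\overline U$ is either contained in $L$ or disjoint from it. Since $U$ is Lipschitz there are finitely many components, and since the volume of $L$ is at most $C\e$ the first alternative is excluded for $\e$ small. The open set $L$ is therefore contained in the interior of $\overline U$, which is $U$.
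\end{proof}

\end{document}
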